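# Two Hands Are Nondeterministic (up to polynomial factors)

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine, for every finite shape, what the two-handed model of tile self-assembly (2HAM) gains over the seeded model (aTAM) when shapes may be scaled. Charge a tile system for the bits that describe it and for the logarithm of the area that it builds. Within constant factors, the least cost of a shape is its *deterministic* Levin complexity in the aTAM, its *unambiguous* Levin complexity in the directed 2HAM, and its *nondeterministic* Levin complexity in the 2HAM. The constructions are planar, use temperature 2, and build exact scalings. It follows that two hands give a superpolynomial saving in tile types that survives every quasi-polynomial scaling if and only if NEXP ⊄ EXP/poly. We also show that computing the terminal assembly of a 2HAM system that is known to have only one is exactly as hard as Unique SAT.

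## 1 Introduction

In *algorithmic self-assembly*, a set of square tile types is a program and the shape that it forms is the output. In the *abstract Tile Assembly Model* (aTAM) [14, 19], tiles attach one at a time to an assembly that grows from a seed. In the *Two-Handed Assembly Model* (2HAM) there is no seed, and any two assemblies may combine.

**What scaling leaves open.** Cannon et al. [6] asked how these models differ in power. They showed that the 2HAM simulates the aTAM at scale 5, and that certain staircases need far fewer tile types with two hands than with one. The simulation may scale its shape, but the separation may not: it relies on connectors that are one tile wide. If arbitrary scaling is allowed, the separation disappears, because the aTAM then builds every shape from a number of tile types that is governed by its Kolmogorov complexity [16]. This leaves the question of whether two hands can *compute* anything that one hand cannot compute in a comparable area.

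**Our results.** We show that the difference between the models is the difference between deterministic and nondeterministic computation. The *cost* of a system with $t$ tile types that builds area $a$ is $t\log t+\log a$. The *Levin complexity* of a shape is the least value of program length plus the logarithm of running time.

| Model | Kind of program | Least cost of a shape $X$ |
|---|---|---|
| aTAM, any temperature | deterministic | $\Theta(\mathrm{Kt}(X))$ |
| directed 2HAM, $\tau=2$ | unambiguous | $\Theta(\mathrm{KUt}(X))$ |
| 2HAM, $\tau=2$ | nondeterministic | $\Theta(\mathrm{KNt}(X))$ |

Table 1: Summary of Theorem 3.1. The first row is essentially due to Soloveichik and Winfree [16].

**Characterization:** [Sections 3 and 4]

1. Table 1 holds unconditionally for every finite shape.
2. If a nondeterministic program $p$ prints $X$ in time $s$, then $X$ self-assembles in the 2HAM at scale $s^{O(1)}$ from $O(q/\log q)$ tile types, where $q=|p|+\log s$. If $p$ has one accepting path, the system has one terminal assembly.

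**Separation:** [Section 3.2]

3. Some family of shapes has polylogarithmic tile complexity in the 2HAM, but not in the aTAM at any quasi-polynomial scale, if and only if NEXP ⊄ EXP/poly. We do not prove such a separation outright. By this equivalence, doing so would settle an open problem in complexity theory.

**Prediction:** [Section 5]

4. The terminal assembly of a directed 2HAM system can be computed in polynomial time if and only if Unique SAT can be solved in polynomial time.

**The obstacle.** A Turing machine may abandon a wrong guess, but the 2HAM discards nothing. In a directed system, exponentially many wrong guesses must all be subassemblies of one terminal assembly of polynomial size. We therefore represent a guess by a *subset* of optional tiles. Two interlocked spirals compete for a set of cells, and they can join only if each holds enough cells to stay connected. A conservation law makes the competition exact, so joined spirals correspond bijectively to accepting paths. A spiral that guessed wrongly fills in its missing tiles and docks in a reserved place.

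**Related work.** Soloveichik and Winfree [16] relate scale in the aTAM to deterministic time. They also relate scale for Wang tilings, where there is no growth process and wrong guesses cause no harm, to nondeterministic time. Our results show that the 2HAM attains this power by growth alone. Separations for infinite fractals appear in [12].

Using overlap to compare optional tiles is an idea of [6], where it shows that verifying unique assembly is coNP-hard in three dimensions. Caballero, Gomez, Schweller and Wylie [5] extended that hardness to the plane. Schweller, Winslow and Wylie [15] use guess-and-test assemblies to classify unique shape verification. These works show that it is hard to decide whether a given system is correct. Here the system is always correct, and it must deliver the witness to further growth while using far fewer tile types than the witness has bits.

Our networks are graph orientation problems in the style of [11], and they use the synchronizer of [1]. We need a monotone and parsimonious version, which we prove directly. Macrotiles for the 2HAM appear in [6, 8]. The measure Kt is Levin's [13], and KNt is due to Allender, Koucký, Ronneburger and Roy [4].

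## 2 Preliminaries and notation

A *shape* is a finite, nonempty, connected subset of $\mathbb Z^2$, taken up to translation. The shape $X^c$ replaces each cell of $X$ by a $c\times c$ square. We write $\log x$ for $\lceil\log_2(x+2)\rceil$.

### 2.1 The tile assembly models

We use the definitions of [6]. Each side of a tile has a glue with a label and a strength. We call strength 2 *strong* and strength 1 *weak*. An aTAM system has a single seed tile and any temperature.

A 2HAM system has temperature 2 unless stated otherwise. Single tiles are *producible*. Two producible assemblies *combine* into a producible assembly if they can be translated so that they do not overlap and the matching glues between them have total strength at least 2. Mismatches do not prevent this, and an assembly may be placed in an enclosed hole of another. An *assembly tree* records the combinations that form an assembly.

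A producible assembly is *terminal* if nothing can attach to it. A system is *directed* if it has exactly one terminal assembly. A shape *self-assembles* in a system if every terminal assembly has that shape.

We use two standard facts. Every producible assembly grows into a terminal one, by performing attachments in a fair order. Producibility in the 2HAM can be decided in polynomial time [9].

### 2.2 Programs and cost

Fix a universal nondeterministic Turing machine that simulates other machines with polynomial overhead and preserves the number of accepting paths. A program $p$ *prints $X$ in time $s\ge|p|$* if all its paths halt within $s$ steps, some path accepts, and every accepting path outputs the sorted, normalized list of the cells of $X$. It is *unambiguous* if exactly one path accepts.

We define $\mathrm{Kt}(X)$, $\mathrm{KUt}(X)$ and $\mathrm{KNt}(X)$ as the minimum of $|p|+\log s$ over deterministic, unambiguous and arbitrary programs that print $X$, respectively.

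We define $\mathrm{cost}_{\rm aTAM}(X)$ as the minimum of $t\log t+\log|X^c|$ over all $c$ and all aTAM systems with $t$ tile types in which $X^c$ self-assembles. The quantities $\mathrm{cost}_{\rm dir}(X)$ and $\mathrm{cost}_{\rm 2HAM}(X)$ are defined in the same way for directed and for arbitrary 2HAM systems.

## 3 Are two hands better than one at every scale?

### 3.1 The cost of a shape

**Theorem 3.1.** *For every shape $X$, the following hold with absolute constants.*

1. $\mathrm{cost}_{\rm aTAM}(X)=\Theta(\mathrm{Kt}(X))$.
2. $\mathrm{cost}_{\rm dir}(X)=\Theta(\mathrm{KUt}(X))$.
3. $\mathrm{cost}_{\rm 2HAM}(X)=\Theta(\mathrm{KNt}(X))$.

The upper bounds follow from Theorem 3.2, which we prove in Section 4. The lower bounds are Lemma 3.3.

**Theorem 3.2.** *Let $p$ print $X$ in time $s$, and let $q=|p|+\log s$. For some $c=s^{O(1)}$, the shape $X^c$ self-assembles in a 2HAM system with $O(q/\log q)$ tile types. If $p$ is unambiguous, the system is directed. If $p$ is deterministic, the same bounds are attained by a directed aTAM system.*

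**Lemma 3.3.** $\mathrm{Kt}(X)=O(\mathrm{cost}_{\rm aTAM}(X))$, $\mathrm{KUt}(X)=O(\mathrm{cost}_{\rm dir}(X))$ *and* $\mathrm{KNt}(X)=O(\mathrm{cost}_{\rm 2HAM}(X))$.

*Proof.* Let $X^c$ self-assemble from $t$ tile types, and let $a=|X^c|$. The system has a description of $O(t\log t)$ bits. For the aTAM this holds at every temperature, since it suffices to record which sets of sides of each tile type are strong enough to attach it. Our program contains this description, $a$ and $c$.

In the aTAM, the program attaches tiles until none can attach. In the 2HAM, it guesses the canonical encoding of an assembly of $a$ tiles and accepts if that assembly is producible. Such an assembly grows into a terminal assembly, which also has $a$ tiles, so it is itself terminal. If the system is directed, exactly one guess succeeds. In all cases the program obtains $X^c$ and outputs $X$ in time polynomial in $t$ and $a$. □

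For KNt, the program could instead guess an assembly tree. This argument works at any temperature $\tau$, with $t\log(t\tau)$ in place of $t\log t$, and for the $h$-handed model of [7]. So, in this measure, neither more hands nor higher temperatures improve on two hands at temperature 2.

### 3.2 Separation

Allender et al. [4] proved that Kt and KNt are polynomially related on strings if and only if NEXP ⊆ EXP/poly. We include the short argument in the form that we need. The *comb* of a bit string $w$ is a row of $|w|$ cells with one more cell above each position at which $w$ has a 1. UEXP is the class of languages accepted in exponential time with at most one accepting path.

**Corollary 3.4.** *The following are equivalent.*

1. NEXP ⊄ EXP/poly.
2. *There is a family of shapes $Y$ that self-assemble, unscaled, in the 2HAM with $(\log|Y|)^{O(1)}$ tile types, while $\mathrm{cost}_{\rm aTAM}(Y)$ is not $(\log|Y|)^{O(1)}$.*

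*If* UEXP ⊄ EXP/poly, *then statement 2 holds with directed systems.*

*Proof.* Let $L\in$ NEXP, and let $X_n$ be the comb of the truth table of $L$ on inputs of length $n$. Given $n$ and the number of members of that length, a program prints $X_n$ in time $2^{n^{O(1)}}$ by guessing the members in increasing order, each with a witness. It is unambiguous if $L\in$ UEXP. Theorem 3.2 gives a scaling $Y_n$ of $X_n$ with $2^n\le|Y_n|\le2^{n^{O(1)}}$ that self-assembles from $n^{O(1)}$ tile types. If $\mathrm{cost}_{\rm aTAM}(Y_n)=n^{O(1)}$, then $\mathrm{Kt}(Y_n)=n^{O(1)}$. The witnessing programs then serve as advice that puts $L$ in EXP/poly.

Conversely, suppose NEXP ⊆ EXP/poly. Consider the tuples $(p,1^\ell,i,b)$ such that $p$ accepts within $2^\ell$ steps with an output whose $i$th symbol is $b$. Here $i$ has $\ell+1$ bits and $b$ may be an end marker. This language is in NEXP. Its advice turns any program that prints $Y$ in time $2^\ell$ into a deterministic program of length $r=(|p|+\ell)^{O(1)}$ that prints $Y$ in time $2^r$. Hence $\mathrm{Kt}(Y)\le\mathrm{KNt}(Y)^{O(1)}$, and Theorem 3.1 rules out statement 2. □

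For a concrete example, take the comb of the sorted prime factorization of $2^k-1$. Since primality is in P [3], a *directed* 2HAM system builds a scaling of this comb, of area $k^{O(1)}$, from $O(\log k/\log\log k)$ tile types. If the aTAM met these bounds, we could factor $2^k-1$ in time $k^{O(1)}$ by simulating all such aTAM systems.

## 4 Simulating nondeterministic programs with the 2HAM

This section proves Theorem 3.2. Section 4.1 develops deterministic growth that remains correct with two hands. Sections 4.2–4.4 construct a system $\mathcal V$ with $s^{O(1)}$ tile types in which a scaling of $X$ self-assembles. Section 4.5 simulates $\mathcal V$ with $O(q/\log q)$ tile types.

### 4.1 Slabs

A *slab* is a rectangle that grows row by row on a *base*, which is a straight line of at least three exposed glues. The rows are swept in alternating directions. The first tile of a row attaches by a strong glue to the tile placed just before it. Every other tile attaches by two weak glues: a *symbol* from the previous row or the base, and a *state* from its predecessor in the row. The symbols at the ends are marked, so each row is one pass of a finite transducer.

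Boundary tiles may *display* symbols on their outer sides. The last tile of a slab may start a new slab, whose base is either the top of the old slab or the lateral side on which that tile lies. Our slabs never run into one another. At most one state glue or strong glue is waiting at any time, so single-tile growth follows the intended order.

The glues by which a tile attaches are its *inputs*, and its other glues are *outputs*. As in [6], labels are oriented so that inputs match only outputs. Each state glue also records the direction in which its slab grows.

A *scrap* is a single slab tile, or a domino made of the last tile of a row (the *root*) and the first tile of the next row or slab (the *head*). We always delete tile types that the intended growth never uses.

**Lemma 4.1.** *Two scraps combine only if they are a root and its head. If a scrap attaches to an assembly that exposes no input, the effect is that of one or two single-tile steps, and no input becomes exposed. No scrap is terminal.*

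*Proof.* A domino exposes no strong glue, so a strong bond between scraps joins a root to its head. Two weak bonds require two dominoes side by side. A head has no weak input, so the dominoes point in opposite directions and each root takes an input from the other head.

Suppose one domino points in the direction in which its root's slab grows. The relevant input of its root is a state glue that records this direction. The state glue of the other head records the opposite direction, so they do not match. Suppose instead that both dominoes start lateral slabs. Then each root has a symbol input on the facing side, and each head has its state output on that side. Again they do not match.

A scrap can bond to an assembly with no exposed input only through its own exposed inputs. These lie on one tile and have total strength 2, so all of them are matched. Finally, each scrap can attach at a moment when the intended growth is about to place its first tile. □

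**Lemma 4.2.** *Suppose a deterministic program of length $k$ computes, from each index $i<S$, a word $u_i$ over a fixed alphabet in time $s\ge k,S$. Let $q=k+\log s$. There are an odd $M=s^{O(1)}$ and a system of slabs with $O(q/\log q)$ tile types that chooses $i$ and builds one $M\times M$ square for each choice. The square ends at its northwest corner. Its north side displays $u_i$, followed by blanks and any fixed suffix.*

*In the 2HAM, the only other producible assemblies are scraps and fragments of the seed row. None of these is terminal.*

The packing of bits into large digits follows [2, 16].

*Proof.* Let $b=\lceil(\log q)/3\rceil$. The *seed row* consists of $W=O(q/\log q)$ distinct tile types joined by strong glues with unique labels. It spells the program, $S$, $W$ and $M$ in base $2^b$. It is the first row of a slab with $M$ rows, and we count the first tile of the second row as part of it.

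The second row replaces $S$ by an index $i<S$. It guesses digits from the most significant one, with one run for each $i$. Later rows count to $M$ and peel the bits of the program and of $i$ off their digits one at a time. They display these bits on one lateral side, followed by blanks, and they mark the $W$th position. Each symbol or state holds at most one digit and $O(1)$ flags, so this takes $O(q^{2/3})$ tile types.

A second slab, of width $M$, grows on that side. It simulates one step of the program every two rows, and it stops after $M-W$ rows by moving the mark. For a large enough polynomial $M$, it has time to write its output. The orientation of the seed row and the parity of $W$ are chosen so that it ends at the northwest corner.

A *fragment* is an interval of the seed row, together with any part of the second row that has grown along it. Its only possible exposed input is a seed-row glue. Thus fragments combine with each other only in their proper positions. A fragment can always be extended, and it cannot start a third row until the seed row is complete. Lemma 4.1 covers all other attachments. □

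A *relay* is an $M\times M$ slab, with $M$ odd, that displays its base word on its top and on both lateral sides. To implement it, number the columns from the corner at which it starts and keep a marker. Each odd row $r$ picks up symbols $r,r+1,r+2$ at the marker, and advances the marker by two. The state carries these symbols far enough for both end tiles of every row to display the symbol with that row's number. The marker also identifies the last row. A relay ends at the corner opposite to the one at which it starts.

**Lemma 4.3.** *There is a fixed system of slabs, the* turtle, *with the following property. From any shape $X$ one can compute in polynomial time a word $w_X\in\{\mathsf{straight},\mathsf{turn}\}^{4|X|-2}$. Suppose an $M\times M$ square, with $M$ odd, starts the turtle at its northwest corner. Suppose its north side displays $w_X$ with blanks inserted anywhere, and with two blanks and an end marker at each end. Then the square and the turtle together form $X^{2M}$.*

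*Proof.* Each slab of the turtle is a relay that deletes the first instruction of its word. The two end markers differ, so it can do this in whichever of its first two rows runs from the beginning of the word. It remembers the instruction, and its last tile starts the next relay on the top for $\mathsf{straight}$ and on the lateral side for $\mathsf{turn}$. If no instruction remains, the turtle stops.

Divide each cell of $X$ into four quarters and walk clockwise around a spanning tree of $X$. This visits each quarter once. Each quarter has two opposite corners that are midpoints of sides of its cell. The walk enters the quarter through a side at one of these corners and leaves through a side at the other. These are exactly the moves of a relay.

Begin at the southwest quarter of a leftmost cell. The walk leaves this quarter northward at its northwest corner. Let $w_X$ list the exits of the remaining quarters, except the last. □

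### 4.2 Networks

A *network* is a sequence of at least two *columns*, each a nonempty list of *gates* ordered from bottom to top. Consecutive columns are joined by noncrossing *wires*. Each wire is an output of one gate and an input of one gate in the next column.

A wire has value 1 if the gate on its left *owns* it, and value 0 if the gate on its right owns it. A *solution* is an assignment of values in which each gate meets its requirement in Table 2. Owning more wires never hurts a gate.

| Gate | Inputs | Outputs | Must own | Equivalently |
|---|---|---|---|---|
| pass | $x$ | $z$ | at least one wire | $z\ge x$ |
| split | $x$ | $z_1,z_2$ | at least one wire | $z_1+z_2\ge x$ |
| merge | $x_1,x_2$ | $z$ | at least two wires | $z\ge x_1+x_2$ |
| tie | $x_1,x_2$ | $Z$ | $Z$, or both other wires | $2Z\ge x_1+x_2$ |
| untie | $Z$ | $z_1,z_2$ | $Z$, or both other wires | $z_1+z_2\ge 2Z$ |
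| source | none | $z$ | its wire | $z\ge1$ |
| sink | $x$ | none | nothing | $1\ge x$ |

Table 2: The gates.

We require that a wire leaves a tie exactly when it enters an untie, and that there are equally many sources and sinks.

**Lemma 4.4.** *In a solution, all the inequalities are equalities. No two solutions differ in exactly one wire.*

*Proof.* Add the inequalities of all gates. The two sides of the sum are identical, so each inequality is tight. Changing one wire breaks the equation of the gate on its left. □

**Lemma 4.5.** *Given a nondeterministic program and a time bound $s$, one can construct in time $s^{O(1)}$ a network whose solutions correspond bijectively to the accepting paths.*

*Proof.* By Lemma 4.4 we may read the inequalities as equations. We use one gate per column, with passes on all other wires, to build four operations. Each has at most one solution for given values of its inputs.

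- *Sync.* A tie followed by an untie lets two adjacent wires through and forces them to be equal.
- *Copy.* Start a source on either side of a wire $x$, split it, and sync the nearer output with $x$. This gives adjacent wires $1-x,\ x,\ x$. The two new wires are later removed by a merge and a sink.
- *Exclude.* Given adjacent wires $x,y$, copy $x$ on the side away from $y$. Merge $x$ and $y$, and split the result into $x',y'$. Sync $x'$ with the copy, and remove the copy. There is a solution exactly when $x+y\le1$, and then $(x',y')=(x,y)$.
- *Swap.* Given adjacent wires with $x+y\le1$, copy both outward. Merge the originals and split the result into $u,v$, so that the four middle wires are $x,u,v,y$. Exclude $(x,u)$ and $(v,y)$, and remove the copies. Since $u+v=x+y$, this forces $(u,v)=(y,x)$.

A *bundle* is a set of consecutive wires of which exactly one has value 1. It stores the name of that wire. A source and splits create a bundle with any desired set of possible values, and merges and a sink remove it. Swaps permute its wires. Splits refine a value nondeterministically, and swaps with merges apply a function to it. To forbid a pair of values of adjacent bundles, we swap the two wires to the facing ends and exclude them. To forbid a single value, we exclude its wire with a temporary source.

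Take a fixed radius-one cellular automaton that runs for $s^{O(1)}$ steps on $s^{O(1)}$ cells. Its first row holds the program and $s$ choice bits. Its last row shows acceptance exactly when those bits describe an accepting path, padded with zeros.

Use one bundle per cell, allowing two initial values at each choice bit and one elsewhere. To simulate a step, refine each value $b$ into triples $(a,b,c)$. Forbid adjacent triples that disagree, and triples at the ends whose outer entry is not blank. Then apply the local rule. Exactly one refinement survives. Finally, forbid rejection and remove all bundles. Every source is paired with a sink. □

### 4.3 Solving a network with two hands

We turn a network into a plane graph whose vertices are the wires and some *blocks*. Its edges have strength 0, 1 or 2.

Each column is a sequence of *rail* blocks. The gadget of each gate lies between two consecutive rails $S$ and $S'$. Edges at wires are strong unless stated otherwise.

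- For a pass or a source, each wire is joined to both $S$ and $S'$.
- For a sink, the wire is joined to $S$, and there is a strong edge $SS'$.
- Every other gate has two wires $a,b$ on one side and one wire $c$ on the other. Its gadget has an extra block $Q$, a path $S,a,Q,b,S'$, a path $S,c,S'$, and weak edges $SQ$ and $QS'$. A split also has a weak edge $SS'$. In a merge, the edge $cS'$ is weak.

Wherever there is no edge $SS'$, we add one of strength 0.

Identify the top rail of column $j$ with the bottom rail of column $j+2$. This can be drawn by an arc that goes up, around the left of the network, and underneath it. These arcs are nested, so the drawing is planar. The odd columns now form one spiral $A$, and the even columns form another spiral $B$. Add a weak edge $t_1$ between their first rails, at the bottom of columns 1 and 2. Add a weak edge $t_2$ between their last rails, at the top of the last two columns. Both last rails lie on the outer face.

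We lay this graph out as a square *brick* of polynomial size. Each wire will be one cell, each block a connected region, and each graph edge a lattice edge between the corresponding regions. Replace each block by a tree of maximum degree 3. The graph then has maximum degree 4, so it has an orthogonal grid drawing with the same embedding, computable in polynomial time [17]. Magnify the drawing by 4. Give the cells of each drawn edge to its incident block, cutting the edge in the middle if it joins two different blocks. Extend the last rail of $A$ to contain the left side of an enclosing square, and the last rail of $B$ to contain the right side. Assign all remaining cells to neighboring blocks by breadth-first search.

Each cell of a block gets its own tile type, with strong glues along a spanning tree of the block. Each wire cell gets *two* tile types, one for each of its gates, carrying only the glues of that gate's edges. One of them belongs to $A$ and the other to $B$. Every label is used on just one lattice edge, so every bond places its two tiles in their proper relative position.

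The *full* assembly $A$ consists of all tile types of $A$, and similarly for $B$. Each is connected by strong bonds. An *$A$-piece* is a producible assembly made only of tiles of $A$, and *$B$-pieces* are defined likewise. A *pair* is a producible assembly made of tiles of both. Every piece can grow into the corresponding full assembly by single-tile steps.

**Lemma 4.6.** *Every pair contains the bonds $t_1$ and $t_2$ and occupies all wire cells, and the owners of its wire tiles form a solution. Every pair can grow to fill the brick, and the filled brick is determined by that solution. Every solution arises in this way.*

Intuitively, a spiral can hold both of its ends only if every gate along it is satisfied.

*Proof.* The assembly tree of a pair contains a combination of an $A$-piece with a $B$-piece. It must use both $t_1$ and $t_2$, so each piece meets its first and last rails. We claim that the wire tiles of each piece satisfy all of its gates.

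Suppose a gate is not satisfied. Divide the tiles of the piece into classes. One class holds $S$ and everything before it, one holds $S'$ and everything after it, and one holds $Q$ if it exists. Each wire tile of the gate that is present joins the blocks to which it has strong edges, and their classes merge. The possibilities are as follows.

- For a pass or a source, there is no bond between the two classes.
- For a three-wire gate with no wire present, any two of the three classes share at most one weak bond.
- For a tie, untie or merge with only $a$ or only $b$ present, there are two classes and one weak bond between them.
- For a merge with only $c$ present, any two of the three classes share at most one weak bond.

In each case $S$ and $S'$ lie in different classes. A lowest node of the assembly tree that meets two classes would combine assemblies from two single classes with strength at most 1. This is impossible, which proves the claim.

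The two pieces do not overlap, so each wire has at most one owner. If some wire cells were empty, any choice of owners for them would give a solution. Two such solutions would differ in one wire, contradicting Lemma 4.4.

A pair meets every rail, so its rails can be completed through strong bonds. So can each block $Q$ that it meets. Any other $Q$ can attach whole by its two weak bonds. This fills the brick.

Conversely, fix a solution and assemble each spiral gate by gate from complete blocks and owned wire tiles. At each gate there is either a strong path from $S$ to $S'$ or a pair of weak bonds:

| Gate and owned wires | Weak bonds used |
|---|---|
| split owning $a$ | $QS'$ and $SS'$ |
| split owning $b$ | $SQ$ and $SS'$ |
| merge owning $a,c$ | $QS'$ and $cS'$ |
| merge owning $b,c$ | $SQ$ and $cS'$ |

The two resulting pieces are disjoint, and they combine by $t_1$ and $t_2$. □

### 4.4 Collecting the answers

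Let $p$ print $X$ in time $s$. Pad $w_X$ with blanks to length $4s$. For each $j=(i,a)$, with $1\le i\le4s$ and $a\in\{\mathsf{straight},\mathsf{turn},\mathsf{blank}\}$, consider the program that runs $p$, computes this word from the output, and accepts if its $i$th symbol is $a$. Lemmas 4.5 and 4.6 give a brick with spirals $A_j$ and $B_j$. For each $i$, exactly one of the three bricks has a pair. If $p$ is unambiguous, that brick can be filled in only one way.

Give all bricks the same size and disjoint sets of labels. Add a weak glue $u_j$ to the left side of brick $j$ and a weak glue $v_j$ to its right side, at a height that depends on $a$. The top row of the brick displays the turtle's symbol $a$, followed by blanks.

The *frame* lies in an $n\times n$ square, where $n=s^{O(1)}$ is odd. The square contains well-separated *sites* of the size of a brick:

- For each $i$, there is a *slot*. The slots lie along the top side, in order and away from the corners. Slot $i$ is left empty, and its walls offer $u_j$ and $v_j$ for the three values $j=(i,a)$.
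- For each $j$, there is an *$A_j$-bay*, in which only the cells of the full $A_j$ are left empty. The frame offers $u_j$ there, and it offers the glue $t_2$ of brick $j$ from the cell where $B_j$ would offer it.
- For each $j$, there is a symmetric *$B_j$-bay*, which offers $v_j$ and $t_2$.

All bays lie below all slots. The frame occupies every other cell of the square, with a distinct tile type in each cell. Its top row displays end markers and blanks, and its northwest corner starts the turtle.

Each bay is surrounded, at distance 2, by a square cycle of frame cells called its *collar*. The frame cells inside a collar form a connected set, because the blocks of each spiral are connected to one another and to the side of the brick. We join the frame by uniquely labeled strong glues along a spanning tree. We choose the tree so that the inside of each collar is linked to the outside only by a path through the entire collar. Consequently:

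(†) A connected assembly in this layout that has tiles both inside and outside a collar contains the whole collar.

Let $\mathcal V$ consist of the bricks, the frame and the turtle. Call an assembly *framed* if it has frame tiles, all in their proper relative positions, and its other tiles are as follows.

- Each bay is empty, or holds a piece of its spiral bound to both glues of the bay.
- Each slot is empty, or holds a pair bound by $u_j$ and $v_j$.
- Above the square there is an initial part, possibly empty, of the turtle's growth.

**Lemma 4.7.** *Every producible assembly of $\mathcal V$ is a turtle scrap, a piece, a pair, or a framed assembly.*

*Proof.* We consider the combination of two such assemblies $\alpha$ and $\beta$. Only scraps expose turtle inputs, so Lemma 4.1 handles every bond with a turtle label. Two pieces or pairs can only form a piece or a pair. Two cases remain.

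**Case 1.** $\alpha$ is framed, and $\beta$ is a piece or pair of brick $j$. Each bond positions $\beta$ in a site, so all bonds are at one site.

If the site is empty, the two bonds are $t_2,u_j$, or $t_2,v_j$, or $u_j,v_j$. A pair does not expose $t_2$, and a piece does not have both $u_j$ and $v_j$. So $\beta$ is of the kind that belongs in the site.

If the site is an occupied $A_j$-bay, then both cells at $t_2$ are occupied. A pair would overlap them, and a $B_j$-piece could use only $t_1$. So $\beta$ is an $A_j$-piece, and it extends the piece in the bay. The $B_j$-bay is symmetric.

If the site is an occupied slot, another pair would be of the same brick and would overlap the first at $t_2$. A piece of a different brick has at most one weak bond. So $\beta$ extends the pair in the slot.

**Case 2.** Both are framed. If their frames are aligned, then no site is occupied in both, since there would be an overlap at $t_2$. Their union is then framed.

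Suppose the frames are not aligned. Then no bond uses a label of the frame's spanning tree. Each bond uses a label of some brick $j$, and it superposes a site of $\alpha$ on a different site of $\beta$. At least one of these two sites is a bay.

Suppose the bonds involve two such superpositions, and that in the first one the site of $\alpha$ is a bay. By (†), $\alpha$ contains the collar of that bay. The connected assembly $\beta$ has tiles inside and outside this collar, so the two overlap. Hence all bonds involve one superposition. Up to symmetry there are two possibilities.

- *The $A_j$-bay on the $B_j$-bay.* The only common labels are $t_1$ and $t_2$. A bond at $t_1$ needs both bays to be occupied, and then $t_2$ is not exposed.
- *The $A_j$-bay on a slot.* If the slot holds no pair of brick $j$, the only common label is $u_j$. If it holds one, it does not expose $t_1$, $t_2$ or $u_j$. Any other bond needs the bay to be occupied, and then the two assemblies overlap at $t_2$.

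In both cases the total strength is less than 2. □

Call the constantly many labels of the turtle *named*, and all other labels *coded*.

**Lemma 4.8.** *The shape $X^{2n}$ self-assembles in $\mathcal V$, and $\mathcal V$ is directed if $p$ is unambiguous. Moreover, $\mathcal V$ has the following property.*

(∗) *Let $\alpha$ and $\beta$ be producible. Suppose one coded label occurs on distinct lattice edges $e_1,e_2$ of $\alpha$, and one coded label occurs on distinct lattice edges $f_1,f_2$ of $\beta$, with $e_2-e_1=f_2-f_1$. Then, for some $r\in\{1,2\}$, the edge $e_r$ lies inside a complete collar of $\alpha$ and $f_r$ lies inside a complete collar of $\beta$.*

*Proof.* No scrap is terminal. A piece can grow into a full spiral, which can attach to the empty frame. A pair can also attach to the empty frame. So every terminal assembly is framed.

In a framed assembly, missing frame tiles can be added. An empty bay accepts its full spiral, and an occupied bay can be completed. An empty slot accepts a pair, and an occupied slot can be completed by Lemma 4.6. A terminal assembly therefore fills the $n\times n$ square, whose top displays $w_X$ with blanks inserted. By Lemma 4.3 its shape is $X^{2n}$. It is determined by the solutions in its slots, and these are unique if $p$ is unambiguous.

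For (∗), a coded label that occurs twice is a brick label at two different sites. At most one of them is a slot, and (†) supplies the collar of each bay among them. It remains to find $r$ such that $e_r$ and $f_r$ both lie in bays. This could fail only if $e_1,f_2$ lay in slots, or $e_2,f_1$ did. Slots lie above bays, so $e_2-e_1$ and $f_2-f_1$ would then have vertical components of opposite sign. □

### 4.5 Reducing the number of tile types

The tile set of $\mathcal V$ can be listed in time $s^{O(1)}$ by a deterministic program of length $|p|+O(\log s)$. This program contains $p$, $s$, and $O(1)$ bits that say which turtle types are used. It does not need to find an accepting path.

**Lemma 4.9.** *There is a 2HAM system with $O(q/\log q)$ tile types whose terminal assemblies are exactly those of $\mathcal V$, with each tile replaced by an $m\times m$ macrotile determined by its type. Here $m=s^{O(1)}$.*

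Intuitively, a macrotile guesses which tile of $\mathcal V$ it represents, computes the four labels, and encodes each label by the *position* of a generic glue.

*Proof.* **Offsets.** For a prime $P$, the numbers $2Pi+(i^2\bmod P)$ with $0\le i<P$ have distinct nonzero differences [10]. Take such a set with at least twice as many elements as $\mathcal V$ has labels, and replace each element $g$ by $5g+10$. Give each label of strength $\sigma$ its own $\sigma$ elements, called its *offsets*.

A side with that label will carry a weak glue, called a *port*, at each of its offsets. All ports of coded labels use one common glue label. Each offset of a named label uses a glue label of its own.

**Macrotiles.** By Lemma 4.2, we choose a tile type of $\mathcal V$ and build an $M\times M$ square, with $M$ larger than all offsets. Three relays follow, to the north, then east, then south. They complete a $2M\times2M$ *core* and end at the middle of its south side. From there a *ring* of thickness one, made of one-row slabs, runs clockwise around the core. Thus $m=2M+2$.

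The ring first passes along the two outer sides of the first square. Up to the tile just beyond that square, this *lead-in* is an ordinary pass with labels of its own and no ports.

Every later position of the ring has a *role*: plain, a port with a given glue label, or one of constantly many special roles at the corners and ends. The type of a ring tile records its side, its role, and the roles of its two neighbors in the ring. A state glue records the side and the roles of its two tiles. The word carried by the relays has one track for each of their six outer sides. The track displayed on a side names the ring tile type for each position along it.

The north side of the northeast relay and the south side of the southeast relay display the word at the same $x$-coordinates. The west side of the northwest relay and the east side of the northeast relay display it at the same $y$-coordinates. We put the ports on these four sides, at the positions of the word given by their offsets. Both neighbors of a port are plain. The relays and the ring use $O(1)$ tile types.

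**Producible assemblies.** A *mosaic* is obtained from a producible assembly of $\mathcal V$ by replacing each tile with a part of its macrotile that includes the core and the lead-in. We claim that every producible assembly is a scrap, a seed fragment, an initial part of the growth of one macrotile, or a mosaic.

Ports occur only on mosaics and on single-tile scraps, so they give no new way for two scraps to combine. Beyond Lemmas 4.1 and 4.2, we must check three kinds of attachment.

*A scrap and a mosaic.* The scrap has at most one port, so it uses another exposed glue of the mosaic. Every such glue faces an empty ring position. Ring tiles may attach there out of order, but they have the correct type. A symbol determines the type, and two state glues together determine all three roles. A state glue and a port also determine the type, since a port has plain neighbors. For a corner tile or a corner domino, any one bond identifies the corner.

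*An exposed input of a mosaic and an assembly that is not a scrap.* Such an input is a state glue of a ring tile that attached out of order. A matching glue lies on the same side of the ring of another macrotile. The two cores would overlap, so this bond cannot occur.

*Two mosaics bound by ports.* Each mosaic lies on a lattice of $m\times m$ squares. Suppose the two lattices agree. Then the mosaics occupy different squares, since otherwise two cores overlap. Bonded ports have equal offsets, and hence represent equal labels. The represented assemblies therefore combine in $\mathcal V$, and the union is a mosaic.

Suppose the lattices are displaced by $\delta\ne0$ modulo $m$. A bond on a horizontal side forces the vertical displacement to vanish, and a bond on a vertical side forces the horizontal displacement to vanish. A named port forces both to vanish. So all bonds use coded ports on parallel sides, and the two offsets in each bond have the same nonzero difference. The offsets are less than $m/2$, so this is an equality of integers. Since differences are distinct, all bonds use the same ordered pair of offsets.

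There are at least two bonds, so (∗) applies. Some bond lies inside a complete collar of each mosaic. These collars are congruent square bands of thickness $m$ whose enclosed regions share a point. Hence a horizontal side of one and a vertical side of the other share an $m\times m$ square. Within that square, the cores of each mosaic cover everything except at most two rows and two columns. The mosaics overlap, which is a contradiction. This proves the claim.

**Terminal assemblies.** Scraps, fragments and incomplete macrotiles can grow, and so can a mosaic with an incomplete ring. If two assemblies combine in $\mathcal V$, then their completed mosaics combine. So every producible assembly of $\mathcal V$ has a producible completed mosaic. By the analysis above, this mosaic is terminal exactly when the assembly that it represents is terminal. □

*Proof of Theorem 3.2.* By Lemmas 4.8 and 4.9, the shape $X^{2nm}$ self-assembles from $O(q/\log q)$ tile types, and the system is directed if $p$ is unambiguous. If $p$ is deterministic, apply Lemma 4.2 with a single index to display $w_X$, and then run the turtle. With the first tile of the seed row as its seed, this is a directed aTAM system in which $X^{2M}$ self-assembles. □

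## 5 Predicting the terminal assembly

The results of [5, 6] show that it is hard to verify that a 2HAM system uniquely assembles a given assembly. We now consider systems that are already known to be directed.

Input: A directed 2HAM system and a bound, in unary, on the size of its terminal assembly. Output: The terminal assembly.

In the aTAM this problem is solved by attaching tiles in any order. By *Unique SAT* we mean the problem of finding the satisfying assignment of a formula that is promised to have exactly one.

**Theorem 5.1.** *The problem above can be solved in polynomial time if and only if Unique SAT can. In particular, it cannot be solved in polynomial time unless* NP = RP.

*Proof.* Given a formula with one satisfying assignment, let $p$ guess that assignment and print its comb. The system $\mathcal V$ of Section 4.4 is directed, has a terminal assembly of polynomial size, and reveals the assignment in its shape. We can construct $\mathcal V$ in polynomial time, except that we do not know which turtle types to delete. There are constantly many possibilities. We run the prediction algorithm on each with a clock, and check the resulting assignments.

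Conversely, for each size $a$ up to the bound, construct a formula whose satisfying assignments correspond bijectively to the producible assemblies of size $a$. This is possible because producibility is in P. The formula is unsatisfiable when $a$ exceeds the size of the terminal assembly, and it has exactly one satisfying assignment when $a$ equals that size. Try the sizes in decreasing order, running the Unique SAT algorithm with a clock and checking its answer. The first success is the terminal assembly.

The last statement follows from the theorem of Valiant and Vazirani [18] that a polynomial-time algorithm for Unique SAT implies NP = RP. □

Our results concern which shapes can be built and make no claim about the speed of assembly. Two questions remain open. (1) What distinguishes the two models at polylogarithmic scale? (2) Is there a superpolynomial separation for squares at constant temperature, under a standard complexity assumption?

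## References

[1] Z. Abel, E. D. Demaine, J. Diomidova, J. Li and Z. Zhou (MIT Hardness Group). Planar graph orientation frameworks, applied to KPlumber and polyomino tiling. arXiv:2603.03488, 2026.

[2] L. Adleman, Q. Cheng, A. Goel and M.-D. Huang. Running time and program size for self-assembled squares. STOC 2001.

[3] M. Agrawal, N. Kayal and N. Saxena. PRIMES is in P. *Annals of Mathematics* 160, 2004.

[4] E. Allender, M. Koucký, D. Ronneburger and S. Roy. The pervasive reach of resource-bounded Kolmogorov complexity in computational complexity theory. *Journal of Computer and System Sciences* 77, 2011.

[5] D. Caballero, T. Gomez, R. Schweller and T. Wylie. Unique assembly verification in two-handed self-assembly. ICALP 2022. arXiv:2112.05070.

[6] S. Cannon, E. D. Demaine, M. L. Demaine, S. Eisenstat, M. J. Patitz, R. Schweller, S. M. Summers and A. Winslow. Two hands are better than one (up to constant factors). arXiv:1201.1650, 2012.

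[7] C. T. Chalk, D. A. Fernandez, A. Huerta, M. A. Maldonado, R. T. Schweller and L. Sweet. Strict self-assembly of fractals using multiple hands. arXiv:1407.7900, 2014.

[8] E. D. Demaine, M. J. Patitz, T. A. Rogers, R. T. Schweller, S. M. Summers and D. Woods. The two-handed tile assembly model is not intrinsically universal. *Algorithmica* 74, 2016.

[9] D. Doty. Producibility in hierarchical self-assembly. *Natural Computing* 15, 2016.

[10] P. Erdős and P. Turán. On a problem of Sidon in additive number theory, and on some related problems. *Journal of the London Mathematical Society* 16, 1941.

[11] R. A. Hearn and E. D. Demaine. PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation. *Theoretical Computer Science* 343, 2005.

[12] J. Hendricks, J. Opseth, M. J. Patitz and S. M. Summers. Hierarchical growth is necessary and (sometimes) sufficient to self-assemble discrete self-similar fractals. DNA 2018.

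[13] L. A. Levin. Randomness conservation inequalities; information and independence in mathematical theories. *Information and Control* 61, 1984.

[14] P. W. K. Rothemund and E. Winfree. The program-size complexity of self-assembled squares. STOC 2000.

[15] R. Schweller, A. Winslow and T. Wylie. Verification in staged tile self-assembly. arXiv:1703.04598, 2017.

[16] D. Soloveichik and E. Winfree. Complexity of self-assembled shapes. *SIAM Journal on Computing* 36, 2007.

[17] R. Tamassia. On embedding a graph in the grid with the minimum number of bends. *SIAM Journal on Computing* 16, 1987.

[18] L. G. Valiant and V. V. Vazirani. NP is as easy as detecting unique solutions. *Theoretical Computer Science* 47, 1986.

[19] E. Winfree. *Algorithmic Self-Assembly of DNA*. PhD thesis, California Institute of Technology, 1998.
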